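# On the Number of Pulling Trajectories Needed to Compute a Potential of Mean Force from Families of Local Diffusion Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study constant velocity pulling data in which each trajectory follows its own scalar diffusion, selected by a hidden conformation. Calderon gave numerical evidence that this description yields a potential of mean force (PMF) from few trajectories, and suggested that the task is tractable whenever there are few diffusion families. We determine how many trajectories it takes. Let $W$ be the viscous dissipation per pull in units of $k_BT$. For $K$ unknown families with piecewise polynomial forces, order $W^{2K-1}/\varepsilon^2$ trajectories suffice for accuracy $\varepsilon$, and in the worst case no estimator can use fewer. The Jarzynski average needs a number exponential in $W$. The families need not be separated, and no trajectory is assigned to a family. The estimator rests on an exact path ensemble identity that uses only the recorded coordinate and the applied force. For a continuous family of closely related diffusions, we find the exact limiting accuracy attainable with $W^\alpha$ trajectories for every noninteger $\alpha>1$.

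## I. Introduction

An exponential average is a familiar example of a formula that is exact and yet hard to sample. The work relation [1] and its extension to the PMF [2] hold at any pulling speed, but the number of steered molecular dynamics (SMD) runs they require grows exponentially with the dissipated work [3].

Calderon [4] proposed using the whole time series of each run. He fitted local diffusion models along one trajectory, joined them by splines, and simulated the resulting surrogate to obtain more work paths. Ten runs reproduced the PMF of deca-alanine closely. Different runs gave different coefficient functions, which he attributed to the initial conformation. He suggested that the approach would remain tractable for systems with a small number of "diffusion families". The idea was developed numerically in [5]. To our knowledge, the number of runs it requires has not been established.

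Our main finding is that, with $K$ families, the smallest number of runs that guarantees accuracy $\varepsilon$ with probability $3/4$ is

$$
N\asymp \frac{W^{2K-1}}{\varepsilon^{2}}. \tag{1}
$$

Theorem 2 gives the upper bound and Theorem 3 the lower bound. Each family may have order $W$ unknown coefficients, and these cost nothing in the rate, since the lower bound already holds for constant forces.

Existing ways around the exponential average need conditions that this problem does not meet. Second cumulant formulas [6] assume Gaussian work. Path separation [7] allows several pathways, provided the runs can be clustered. Virtual escorting [8] can remove most of the variance in post-processing, but evaluating its work functional requires the potential. Inferring the entropy production [9] gives only a bound on the free energy when some coordinates are hidden. The nonasymptotic guarantee for the work relation in [10] is obtained by slowing the protocol.

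Several ingredients are borrowed. The exponent in (1) is the one known for estimating the mixing law of a scalar Gaussian mixture [11]. Comparing mixtures through their Fourier transforms near the origin is an established technique [12], as is the use of Hermite polynomials and matched moments [13]. Our adapted weights are related to sequential drift estimation [14] and to Thalmaier's finite energy controls [15]. The principal new step is an exact reduction of a nonstationary path, with unknown nonlinear drift, to two numbers from which the mixing law can be recovered.

The results are theorems about the model of Section II, in which the conformation is fixed during a run and the path is recorded continuously. We report no simulations.

Section II specifies the model and Section III collects standard tools. Section IV examines the established estimators in a solvable case. Section V constructs the new estimator, Section VI proves the results, and Section VII discusses their scope.

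## II. Families of Local Diffusion Models

We set $k_BT=1$. A hidden label $\xi$ selects a potential $U=U_\xi$ and a diffusion coefficient $D=D_\xi$. Given the label, the reaction coordinate obeys the Itô equation

$$
dX_t=D(X_t)\,b_t\,dt+\sqrt{2D(X_t)}\,dB_t,\qquad
b_t=f_t-U'(X_t)+\frac{D'(X_t)}{D(X_t)}, \tag{2}
$$

with $X_0=0$. The applied force is $f_t=k(vt-X_t)$. A run ends at the first time $\tau$ at which $X_t=L$. Runs are independent.

The equilibrium weight is $e^{-U_\xi(z)}\pi(d\xi)\,dz$, so the PMF is $\Phi(z)=-\ln\int e^{-U_\xi(z)}\pi(d\xi)$. Each run draws its label from equilibrium constrained to $z=0$. Let $\mu$ be the resulting law of $\theta=U(L)-U(0)$. Then

$$
\Phi(L)-\Phi(0)=\Psi(\mu):=-\ln\int e^{-\theta}\mu(d\theta). \tag{3}
$$

We say there are *$K$ families of weight at least $p$* if the label takes at most $K$ values, each with probability at least $p$.

Fix known constants $D_0,F>0$, $\kappa\ge1$ and a degree $r$. Put

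$$
T=L/v,\qquad W=vL/D_0 .
$$

Thus $W$ is the work lost to friction over a distance $L$ at speed $v$ when $D=D_0$. We assume the following for every label.

* **(A1)** $D$ is $C^1$, $D_0\le D\le\kappa D_0$, and $|U'|+|D'|/D\le F$.
* **(A2)** The interval $[0,L]$ is divided into $n\le\kappa W$ known windows. On each, $U'$ is an unknown polynomial of degree at most $r$.
* **(A3)** $W\ge1$, $\;kD_0T\ge1$, and $D_0^2(F^2+k)\le\kappa v^2$.

Assumption (A2) covers locally linear forces and cubic splines, as used in [4]. It is relaxed in Section VI B. For any fixed spring, speed and window width, the inequalities in (A2) and (A3) hold with one $\kappa$ for all large $L$. The letter $C$ denotes constants depending only on $\kappa$ and $r$.

Write $du=D(X_t)\,dt$. The quadratic variation of the path determines $D$, and hence $D'$, on the range already visited. The process $S$ defined by

$$
dS:=\Big(f_t+\frac{D'}{D}\Big)du-dX_t=U'(X_t)\,du-\sqrt{2D}\,dB_t \tag{4}
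$$

is therefore observable.

## III. Statistical Tools

### A. Exponential martingales

Let $M$ be a continuous local martingale with $M_0=0$ and quadratic variation $Q$. At any finite stopping time, $\mathbb E e^{aM-a^2Q/2}\le1$ for real $a$ [16]. The Cauchy–Schwarz inequality then gives, for real $a$ and $c$,

$$
\mathbb E e^{aM+cQ}\le\big(\mathbb E e^{2(a^2+c)Q}\big)^{1/2}. \tag{5}
$$

We use the Orlicz norm $\|V\|=\inf\{c>0:\mathbb E e^{|V|/c}\le2\}$, always at a fixed label. Since $e^{V_+}\le1+e^V$, the bound $\mathbb E e^V\le2$ implies $\|V_+\|\le2$.

### B. The Turán–Nazarov inequality

There is an absolute constant $A_0\ge1$ with the following property [17]. Let $G(x)=\sum_{j=0}^m c_je^{it_jx}$ with real $t_j$. If $I$ is an interval and $E\subset I$ has positive measure, then

$$
\sup_I|G|\le\big(A_0|I|/|E|\big)^m\sup_E|G|. \tag{6}
$$

The frequencies $t_j$ need not be separated.

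### C. Two point lower bounds

Suppose two laws for one run have chi-square divergence $\chi^2$. The laws of $N$ runs then have total variation distance $\mathrm{TV}\le\sqrt{N\chi^2/2}$. If the two target values differ by more than $2\varepsilon$, every estimator errs by more than $\varepsilon$ with probability at least $(1-\mathrm{TV})/2$ under one of the laws [18].

## IV. Established Estimators of the PMF

Consider one family with $U(z)=\theta z/L$ and $D=D_0$, pulled for a time $T$ from equilibrium in the trap. The work is Gaussian, with mean dissipation $W[1-(1-e^{-x})/x]$, where $x=kD_0T$ [19]. Under (A3) this is at least $W/e$. The Jarzynski average therefore needs exponentially many runs [3].

Bootstrapping one surrogate per run does not remove the difficulty. By (4), the maximum likelihood estimate from one run is $\hat\theta=LS_T/(D_0T)$, which is normal with mean $\theta$ and variance $2W$. Unlimited simulation of the fitted surrogate returns $e^{-\hat\theta}$. Pooling the surrogates with equal weights gives, as $N\to\infty$,

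$$
-\ln\mathbb E e^{-\hat\theta}=\theta-W .
$$

The procedure mistakes estimation noise for conformational variation. In this example the bias can be subtracted, but the corrected exponential $e^{-\hat\theta-W}$ has relative variance $e^{2W}-1$. We must remove the noise exactly and also avoid averaging a large exponential.

## V. Construction of the Estimator

A regression in a window normalizes by the total time spent there. That time depends on the future noise, so the regression error is not a martingale. We use weights that depend only on the past.

### A. Probing the force near a point

Let $(x-\rho,x+\rho)\subset(0,L)$. A *probe* of radius $\rho$ starts when $X$ first reaches $x$. With $g=0$ initially, solve

$$
y=\frac{X_t-x}{\rho},\qquad Z=\frac{1+g}{2}-y^2,\qquad h=\frac{24}{\rho^2Z},\qquad dg=h\,du, \tag{7}
$$

and stop when $g=1$. The weight $h$ grows when the path approaches the edge of the interval. This is a computation on the record and does not affect the dynamics.

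**Lemma 1.** *Almost surely the probe finishes before $X$ leaves $(x-\rho,x+\rho)$. Hence $\nu(\cdot)=\int\mathbf 1\{X_t\in\cdot\}\,h\,du$ is a probability measure on that interval. With all integrals taken over the probe,*

$$
\rho^2\int h^2du\le576\Big(V+\int b^2du\Big)\quad\text{for some }V\ge0\text{ with }\|V\|\le2. \tag{8}
$$

*Proof.* While $Z>0$ and $g\le1$, we have $Z\le1$ and $|y|<1$. Put $q=1/(\rho Z)$. By Itô's formula, the drift of $1/Z$ per unit $u$ is

$$
Z^{-1}\big(-12q^2+2ybq+2Zq^2+8y^2q^2\big)\le Z^{-1}(b^2-q^2),
$$

where we used $2ybq\le b^2+q^2$. Thus $Z^{-1}\exp\int(q^2-b^2)\,du$ is a positive local supermartingale starting at 2, and its supremum is finite almost surely.

Since $h\ge24/\rho^2$, at most $\rho^2/24$ units of $u$ elapse, so $\int b^2du$ is finite. It follows that $Z$ stays bounded away from zero until $g=1$. At that time $Z^{-1}\ge1$, and Fatou's lemma gives $\mathbb E\exp\int(q^2-b^2)\,du\le2$. Take $V$ to be the positive part of the exponent and use $\rho h=24q$. ∎

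### B. Integrating the force over a window

A probe averages the force against a random measure $\nu$. Since $\nu$ is observed, later probes can correct for its randomness.

Translate a window to $[0,w]$ and divide it into cells

$$
I_l=\big[w(1-2^{-l}),\,w(1-2^{-l-1})\big],\qquad l=0,1,\dots,
$$

of lengths $w_l=2^{-l-1}w$. Let $x_{l,0},\dots,x_{l,r}$ divide $I_l$ into $r+2$ equal parts, and let $\ell_{l,i}$ be their Lagrange polynomials. By scaling,

$$
\Gamma=w_l\sum_j\sup_{I_l}|\ell_{l+1,j}'|
$$

depends only on $r$. Choose $\delta>0$, depending only on $r$, with $\delta\le1/(2r+4)$ and $\delta\Gamma\le1/4$.

At each $x_{l,i}$ run a probe of radius $\rho_l=\delta w_l$, with weight $h_{l,i}$ and measure $\nu_{l,i}$. By Lemma 1, each probe ends before the next begins. Define

$$
c_{0,j}=\int_0^w\ell_{0,j}\,dz,\qquad
c_{l+1,j}=\sum_i c_{l,i}\Big(\ell_{l+1,j}(x_{l,i})-\int\ell_{l+1,j}\,d\nu_{l,i}\Big). \tag{9}
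$$

Each coefficient is known before its probe starts.

**Lemma 2.** *Almost surely $\sum_i|c_{l,i}|\le Cw4^{-l}$, and for every polynomial $P$ of degree at most $r$,*

$$
\sum_{l,i}c_{l,i}\int P\,d\nu_{l,i}=\int_0^wP\,dz. \tag{10}
$$

*Proof.* Let $\gamma_l=\sum_i|c_{l,i}|$. Scaling gives $\gamma_0\le Cw$. The mean value theorem applied to (9) gives $\gamma_{l+1}\le\delta\Gamma\gamma_l\le\gamma_l/4$.

Put $R_l=\sum_ic_{l,i}P(x_{l,i})$. Lagrange interpolation and (9) give

$$
R_0=\int_0^wP\,dz,\qquad R_{l+1}=R_l-\sum_ic_{l,i}\int P\,d\nu_{l,i}.
$$

The sum telescopes, and $|R_l|\le\gamma_l\sup_{[0,w]}|P|\to0$. ∎

Repeat this in every window. Let $H_t$ equal $c_{l,i}h_{l,i}$ during the corresponding probe and zero at other times. Each run is summarized by

$$
Y=\int_0^\tau H\,dS,\qquad Q=2\int_0^\tau H^2du. \tag{11}
$$

### C. Combining the runs

Let $\sigma$ be the scale given by Theorem 1 below. From $N$ runs form

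$$
\hat\varphi(\omega)=\frac1N\sum_{j=1}^N\exp\big(i\omega Y_j+\omega^2Q_j/2\big).
$$

Write $\varphi_\nu$ for the characteristic function of a law $\nu$, and put $|\varphi|_\sigma^2=\sigma\int_0^{1/\sigma}|\varphi(\omega)|^2d\omega$. Consider the compact set of laws on $[-FL,FL]$ with at most $K$ atoms, each of mass at least $p$. Let $\hat\mu$ minimize $|\hat\varphi-\varphi_\nu|_\sigma$ over this set. The estimate of (3) is

$$
\hat\Psi=\Psi(\hat\mu). \tag{12}
$$

This fit has at most $2K-1$ parameters, whatever the number of windows.

## VI. Results

### A. An exact path ensemble identity

We first bound the duration of a run and the integral $\mathcal A=\int_0^\tau b^2du$.

**Lemma 3.** *Under (A1) and (A3), $\|\tau\|\le32(1+\kappa^2)T$ and $\|\mathcal A\|\le CW$.*

*Proof.* Let $c_0=(1+\kappa^2)v^2/D_0$, so that $v^2/D+D(F^2+k)\le c_0$. Itô's formula gives

$$
d\frac{f^2}{2k}=(fv-Dfb+kD)\,dt-f\sqrt{2D}\,dB .
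$$

We have $fv\le Df^2/4+v^2/D$ and, since $|b-f|\le F$, also $-fb\le-3f^2/4+F^2$. The drift is therefore at most $c_0-Df^2/2$. The martingale part has quadratic variation $2J_t$, where $J_t=\int_0^tf^2du$. The exponential martingale bound with $a=1/4$ gives, at any finite stopping time,

$$
\mathbb E\exp\Big(\frac{f_t^2}{8k}+\frac{J_t}{16}-\frac{c_0t}{4}\Big)\le1. \tag{13}
$$

Let $t_1=16(1+\kappa^2)T$. If $t\ge t_1$ and $\tau>t$, then $f_t\ge kvt/2$, so (A3) gives $f_t^2/(8k)\ge c_0t/2$. By (13),

$$
\mathbb P(\tau>t)\le e^{-c_0t/4}\le e^{-16t/t_1}\qquad(t\ge t_1).
$$

Hence $\mathbb E e^{\tau/t_1}<4$ and $\|\tau\|\le2t_1$. Finally,

$$
\mathcal A\le2J_\tau+2c_0\tau\le32\big(J_\tau/16-c_0\tau/4\big)_++10c_0\tau .
$$

Using (13) at $\tau$, we obtain $\|\mathcal A\|\le64+20c_0t_1\le CW$. ∎

**Theorem 1.** *Assume (A1)–(A3). There is a constant $C$ such that, with $\sigma^2=CW\ge1$,*

$$
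\mathbb E\exp\big(\lambda Y-\lambda^2Q/2\big)=\int e^{\lambda\theta}\mu(d\theta)
\qquad\text{for all complex }|\lambda|\le1/\sigma. \tag{14}
$$

*Moreover $\|Q\|\le\sigma^2/6$, and $\mathcal E=e^{\lambda(Y-\theta)-\lambda^2Q/2}$ satisfies $\mathbb E|\mathcal E|^2\le\sqrt2$.*

*Proof.* Fix the label. Lemma 2 gives the deterministic bound $(c_{l,i}/\rho_l)^2\le C4^{-l}$. The probes occupy disjoint time intervals, so (8) gives

$$
Q\le C\sum_{\text{windows}}\sum_{l,i}4^{-l}V_{l,i}+C\mathcal A .
$$

By the triangle inequality and Lemma 3,

$$
\|Q\|\le C(n+W). \tag{15}
$$

Since $n\le\kappa W$, we can choose $\sigma$ as stated.

By (4) and (10), $Y=\theta+M_\tau$, where $M_t=-\int_0^tH\sqrt{2D}\,dB$. The quadratic variation $Q_t$ of $M$ has final value $Q$. Consider the local martingale $\mathcal E_t=e^{\lambda M_t-\lambda^2Q_t/2}$. At any stopping time up to $\tau$, inequality (5) gives

$$
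\mathbb E|\mathcal E_t|^2\le\big(\mathbb E e^{6|\lambda|^2Q}\big)^{1/2}\le\sqrt2 .
$$

Thus $\mathcal E_t$ is a uniformly integrable martingale and $\mathbb E\mathcal E_\tau=1$. Multiply by $e^{\lambda\theta}$ and average over the label. ∎

### B. Recovering the PMF from $K$ families

The PMF requires the right side of (14) at $\lambda=-1$, while the data determine it stably for $|\lambda|\le1/\sigma$. With finitely many families, the extrapolation costs only a power of $\sigma$.

**Lemma 4.** *Let $\mu$ and $\nu$ have at most $K$ atoms, each of mass at least $p$. For $\sigma\ge1$ and $m=2K-1$,*

$$
1-e^{-|\Psi(\mu)-\Psi(\nu)|}\le p^{-1}(8A_0\sigma)^m\,|\varphi_\mu-\varphi_\nu|_\sigma .
$$

*Proof.* Let $\theta_*$ be the smallest atom of the two laws, and put

$$
G(\zeta)=\int e^{i\zeta(\theta-\theta_*)}(\mu-\nu)(d\theta),\qquad \Delta=|\varphi_\mu-\varphi_\nu|_\sigma .
$$

By Markov's inequality, $|G|\le\sqrt2\,\Delta$ on a subset of $[0,1/\sigma]$ of measure at least $1/(2\sigma)$. For real $x$, the smallest interval containing $x$ and $[0,1/\sigma]$ has length at most $\sqrt2\,|x+i/\sigma|$. Hence (6) gives

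$$
|G(x)|\le\sqrt2\,\Delta\,(2\sqrt2A_0\sigma)^m\,|x+i/\sigma|^m .
$$

All frequencies of $G$ are nonnegative. The function $G(\zeta)/(\zeta+i/\sigma)^m$ is therefore analytic in the closed upper half plane and vanishes at infinity there. The maximum principle gives $|G(i)|\le(8A_0\sigma)^m\Delta$.

Now $G(i)=e^{\theta_*-\Psi(\mu)}-e^{\theta_*-\Psi(\nu)}$. The larger of these two terms is at least $p$, because one law has an atom at $\theta_*$. Dividing by that term proves the lemma. ∎

**Theorem 2.** *Assume (A1)–(A3), with $K$ families of weight at least $p$. For every $N\ge1$ and $0<\varepsilon\le1$,*

$$
\mathbb P\big(|\hat\Psi-\Psi(\mu)|>\varepsilon\big)\le\frac{(CW)^{2K-1}}{p^2\varepsilon^2N}. \tag{16}
$$

*Proof.* For $0\le\omega\le1/\sigma$, each term of $\hat\varphi(\omega)$ has mean $\varphi_\mu(\omega)$ by (14). Its second absolute moment is $\mathbb E e^{\omega^2Q}\le2$. Hence $\mathbb E|\hat\varphi-\varphi_\mu|_\sigma^2\le2/N$.

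The definition of $\hat\mu$ gives $|\varphi_{\hat\mu}-\varphi_\mu|_\sigma\le2|\hat\varphi-\varphi_\mu|_\sigma$. Since $1-e^{-\varepsilon}\ge\varepsilon/2$, Lemma 4 shows that an error above $\varepsilon$ requires

$$
|\hat\varphi-\varphi_\mu|_\sigma\ge\frac{p\varepsilon}{4(8A_0\sigma)^{2K-1}} .
$$

Markov's inequality and $\sigma^2=CW$ give (16). ∎

The same runs give the whole profile. The construction applies with any $z\le L$ as the endpoint and with the same $\sigma$. Since $\Phi$ is $F$-Lipschitz, a grid of $O(1+FL/\varepsilon)$ endpoints suffices. Taking medians over $O(\ln(2+FL/\varepsilon))$ independent batches and applying a union bound gives uniform error $O(\varepsilon)$ with probability at least $3/4$.

Smooth forces that are not piecewise polynomial have nearly the same cost.

**Corollary.** *Replace (A2) by a uniform bound on $|U^{(r+2)}|$, where $r+2>K$. Let $L\to\infty$ with this bound, $\varepsilon$, $p$ and the constants in (A1) and (A3) fixed. For any $a>K/(r+2-K)$, order $W^{(1+a)(2K-1)}$ runs give accuracy $\varepsilon$ with probability $3/4$.*

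*Proof.* Use $n=\lceil L^{1+a}\rceil$ equal windows. On each, $U'$ is within $\eta=O(L^{-a(r+1)})$ of its Taylor polynomial. Bound (15) does not use the polynomial form, so we may take $\sigma^2\asymp L^{1+a}$. By Lemma 2, $|Y-\theta-M_\tau|\le C\eta L$. Therefore

$$
\mathbb E|\hat\varphi-\varphi_\mu|_\sigma^2\le2/N+C\eta^2L^2/\sigma^2 .
$$

In the proof of Theorem 2, the first term contributes $O(\sigma^{4K-2}/N)$ to the failure probability. The second contributes $O(\sigma^{4K-4}\eta^2L^2)=O(L^{2[K-a(r+2-K)]})$, which tends to zero. ∎

If derivatives of every order are uniformly bounded, the exponent can be brought arbitrarily close to $2K-1$.

### C. A matching lower bound

For the lower bound we allow any nonanticipating force $f_t$ for which (2) is well posed, and any stopping rule $\tau$. This includes feedback and reversals within a run. We require only that $\|\tau\|\le T_*$ when $U=0$ and $D=D_0$, and we put $W_*=L^2/(D_0T_*)$. For constant velocity pulling, Lemma 3 allows $W_*=W/[32(1+\kappa^2)]$.

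Let $P_\mu$ be the law of one run when $D=D_0$, $U(z)=\theta z/L$ and $\theta\sim\mu$.

**Lemma 5.** *Let $\mu$ and $\nu$ be laws on $[-s,s]$ whose moments of order less than $m$ agree. If $W_*\ge44s^2$, then*

$$
\mathrm{TV}\big(P_\mu^{\otimes N},P_\nu^{\otimes N}\big)\le5\sqrt N\,\big(11s^2/W_*\big)^{m/2}.
$$

*Proof.* Let $R^2=W_*/11$, so that $s\le R/2$. Write $\mathbb E_0$ for expectation under the flat potential. By Girsanov's theorem, the likelihood ratio of $\theta$ against this potential is

$$
\Lambda(\theta)=e^{\theta M-\theta^2Q_0/2},\qquad M=-\frac{\sqrt{D_0/2}}{L}B_\tau,\qquad Q_0=\frac{D_0\tau}{2L^2}.
$$

We have $21R^2Q_0\le\tau/T_*$, which also verifies Novikov's condition for $|\theta|\le R$.

For complex $|\theta|\le R$, the modulus $|\Lambda(\theta)|$ lies between $1/\Xi$ and $\Xi$, where $\Xi=e^{R|M|+R^2Q_0/2}$. By Cauchy's estimate, the $j$th Taylor coefficient of $\Lambda$ is at most $\Xi R^{-j}$ in modulus. The terms with $j<m$ cancel, so

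$$
\Big|\int\Lambda\,d(\mu-\nu)\Big|\le4\,\Xi\,(s/R)^m .
$$

Applying (5) with $a=\pm3R$ and $c=3R^2/2$ gives $\mathbb E_0\Xi^3\le2\sqrt2$. Hence

$$
\chi^2=\mathbb E_0\frac{\big(\int\Lambda\,d(\mu-\nu)\big)^2}{\int\Lambda\,d\nu}\le32\sqrt2\,(s/R)^{2m}.
$$

The claim follows from Section III C. ∎

To construct such laws, let $j$ be uniform on $\{0,\dots,m-1\}$. Let $\mu_{m,s}$ and $\nu_{m,s}$ be the laws of

$$
-s\cos\frac{2j\pi}{m}\qquad\text{and}\qquad-s\cos\frac{(2j+1)\pi}{m}.
$$

A trigonometric polynomial of degree less than $m$ has the same average over any $m$ equally spaced angles. The moments of order less than $m$ therefore agree.

In terms of modified Bessel functions, $e^{s\cos\phi}=\mathrm I_0(s)+2\sum_{l\ge1}\mathrm I_l(s)\cos l\phi$. The two averages of $e^{-\theta}$ thus differ by $4\sum_{l\ \mathrm{odd}}\mathrm I_{lm}(s)\ge4(s/2)^m/m!$. Both averages are at most $e^s$, so

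$$
\beta_m(s):=\Psi(\nu_{m,s})-\Psi(\mu_{m,s})\ge4e^{-s}\frac{(s/2)^m}{m!}. \tag{17}
$$

**Theorem 3.** *For each $K$ there are constants $s_K,c_K>0$ with the following property. Let $p\le1/(2K-1)$, $FL\ge s_K$, $W_*\ge44s_K^2$ and $0<\varepsilon\le1$. Suppose an estimator has error at most $\varepsilon$ with probability at least $3/4$ for every system of $K$ families of weight at least $p$ satisfying (A1) and (A2). Then*

$$
N\ge c_K\,W_*^{2K-1}/\varepsilon^2 .
$$

*Proof.* Take $m=2K-1$. Each of $\mu_{m,s}$ and $\nu_{m,s}$ has $K$ atoms, of mass $1/m$ or $2/m$. The function $\beta_m$ is continuous and vanishes at zero. Comparing the smallest atoms gives $\beta_m(s)\ge s(1-\cos(\pi/m))-\ln m$, so we can choose $s_K$ with $\beta_m(s_K)\ge3$.

Choose $s\le s_K$ with $\beta_m(s)=3\varepsilon$. The corresponding linear potentials satisfy (A1) and (A2). By (17), $s^m\le C_K\varepsilon$ with $C_K$ depending only on $K$. Success under both laws requires $\mathrm{TV}\ge1/2$. Lemma 5 then gives $N\ge(W_*/11)^m/(100s^{2m})$. ∎

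Theorems 2 and 3 prove (1) for fixed $K$, $r$, $\kappa$ and $p\le1/(2K-1)$, once $W$ and $FL$ exceed a constant.

### D. A continuous family of closely related diffusions

The deca-alanine fits in [4] resembled small distortions of one unknown curve. To describe this case, allow any law $\mu$ whose support has diameter at most $s$, at an unknown location. Let $\Omega_d(s)$ be the supremum of $|\Psi(\mu)-\Psi(\nu)|$ over pairs of such laws with the same first $d\ge1$ moments. Then

$$
4e^{-s/2}\frac{(s/4)^{d+1}}{(d+1)!}\le\Omega_d(s)\le2e^{s}\frac{s^{d+1}}{(d+1)!}. \tag{18}
$$

The left inequality follows from (17). For the right one, shift the common mean to zero. Both laws then lie on $[-s,s]$, and both averages of $e^{-\theta}$ are at least 1 by Jensen's inequality. Taylor's theorem bounds the difference of these averages.

**Theorem 4.** *Fix $s>0$, an integer $d\ge1$ and $d<\alpha<d+1$. Assume (A1)–(A3) and $FL\ge s$. Let $N=\lceil W^\alpha\rceil$ and let $W\to\infty$ with $\kappa$ and $r$ fixed. Consider the worst case probability of an error above $\varepsilon$ over this class.*

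1. *If $\varepsilon>\Omega_d(s)/2$, it tends to zero for a suitable estimator.*
2. *If $\varepsilon<\Omega_d(s)/2$, its lower limit is at least $1/2$ for every estimator.*

*Proof.* Define Hermite polynomials by $e^{\lambda y-\lambda^2q/2}=\sum_l\mathsf H_l(y,q)\lambda^l/l!$. Let $c$ be a constant with $|\theta-c|\le s+1$ almost surely. Cauchy's formula on $|\lambda|=1/\sigma$ and Theorem 1 give

$$
\mathbb E\,\mathsf H_l(Y-c,Q)=\mathbb E(\theta-c)^l,\qquad
\mathbb E\,\mathsf H_l(Y-c,Q)^2\le\sqrt2\,(l!)^2e^{2s+2}\sigma^{2l}. \tag{19}
$$

In particular, $Y$ has mean $\mathbb E\theta$ and variance $O(W)$. Let $c$ be the mean of $Y$ over half of the runs. Since $\alpha>1$, we have $|c-\mathbb E\theta|\le1$ with probability tending to one.

Use the other half and (19) to estimate the first $d$ moments of $\theta-c$. The variances are $O(W^{d-\alpha})$. With probability tending to one, uniformly over the class, all errors are at most $t_W=W^{(d-\alpha)/4}$.

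Consider all laws on $[-s-1,s+1]$ with support diameter at most $s$ whose first $d$ moments lie within $t_W$ of the estimates. Report $c$ plus the midpoint of the range of $\Psi$ over these laws, or $c$ if there are none. On the preceding events, the law of $\theta-c$ is among them.

Any two of these laws have moments within $2t_W\to0$. The laws on $[-s-1,s+1]$ with support diameter at most $s$ form a weakly compact set, on which the moments and $\Psi$ are continuous. The range therefore has length at most $\Omega_d(s)+o(1)$, which proves part 1.

For part 2, choose a pair in the definition of $\Omega_d(s)$ whose values of $\Psi$ differ by more than $2\varepsilon$, and center it. Lemma 5 with $m=d+1$ gives $\mathrm{TV}=O(W^{(\alpha-d-1)/2})\to0$. Section III C completes the proof. ∎

The attainable accuracy is thus a step function of $\ln N/\ln W$. Each additional factor of $W$ in the number of runs reveals one more moment of $\mu$. By (18), every fixed accuracy is reached at polynomial cost.

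## VII. Discussion and Possible Extensions

Equation (1) bears on the choice of pulling speed. Since $T=L^2/(D_0W)$, the required total pulling time in the regime (A3) is

$$
NT\asymp\frac{L^2}{D_0\,\varepsilon^2}\,W^{2K-2}.
$$

For one family, many fast runs and a few slow runs have the same cost up to constants. For two or more families, faster pulling is more expensive in the worst case. Theorem 3 shows that feedback does not change this.

The hard cases are families whose values of $\theta$ differ by order $k_BT$. Such differences matter in (3). Yet Lemma 5 with $m=N=1$ shows that one run cannot distinguish these families when $W$ is large. Clustering the runs is then impossible, while Theorem 2 still applies.

There are three main limitations. First, the constants were not optimized, so the theorems establish scaling and do not predict an advantage for a particular data set. Second, the probes use a continuous, noiseless record, and we have not bounded the effect of discrete sampling. Third, the model excludes changes of conformation during a run, as well as the short time memory detected by the goodness-of-fit tests in [4]. The work relation needs neither of these exclusions. Extending (14) to slowly switching conformations remains open.

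## VIII. Conclusions

Within the local diffusion description of pulling data, each trajectory can be reduced to two numbers that satisfy an exact ensemble identity. This identity yields the PMF from order $W^{2K-1}/\varepsilon^2$ trajectories when there are $K$ hidden families, and that order is optimal. It also attains the optimal limiting accuracy for a continuous family of bounded spread. These results prove a quantitative form of the suggestion in [4] that few diffusion families make the computation tractable.
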